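\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ph}{\Phi^{\frac12}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Well-posedness of the skeleton equation]{A direct proof of well-posedness for parabolic-hyperbolic PDE with irregular drift}
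\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The skeleton equation is the degenerate diffusion equation with square-integrable drift that governs the large deviations of the zero range process. Fehrman and Gess proved that its weak solutions exist, contract in $L^1$, and converge strongly when the data converge weakly. We give a short, self-contained proof of this theorem. Two weak solutions are compared directly, with no kinetic formulation and no doubling of variables, and one pointwise bound for mollified densities replaces the nonlinear commutator analysis. The proof needs fewer hypotheses: we assume no convexity, no concavity, and no upper bound on the growth of the nonlinearity.
\end{abstract}

\maketitle

\section{Introduction}

For a zero range process with mean jump rate $\Phi$, the large deviations cost of a density profile $\rho$ is the least value of $\frac12\norm{g}_{L^2}^2$ among the controls $g$ for which $\rho$ solves the skeleton equation
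\begin{equation}\label{skel}
\partial_t\rho=\Delta\Phi(\rho)-\nabla\cdot(\Ph(\rho)g)\;\;\textrm{in}\;\;Q=\TT^d\times(0,T)\;\;\textrm{with}\;\;\rho(\cdot,0)=\rho_0.
\end{equation}
The central theorem of Fehrman and Gess \cite{FG} is that \eqref{skel} is well-posed and stable for every $g\in L^2(Q;\R^d)$ and every initial datum in
\[
\Ent_\Phi(\TT^d)=\Big\{\rho_0\in L^1(\TT^d)\colon\rho_0\geq0,\ \int_{\TT^d}\Psi_\Phi(\rho_0)<\infty\Big\},\qquad\Psi_\Phi(\xi)=\int_0^\xi\log\Phi(\xi')\dd\xi'.
\]
Their applications to rate functions and to conservative stochastic PDE rest on this theorem. The purpose of this paper is to give it a simpler proof. We do not revisit the applications.

The difficulty is best seen by writing \eqref{skel} as a continuity equation,
\begin{equation}\label{cont}
\partial_t\rho+\nabla\cdot(uF)=0\;\;\textrm{for}\;\;u=\Ph(\rho)\;\;\textrm{and}\;\;F=g-2\nabla u.
\end{equation}
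The entropy estimate puts $u$, $\nabla u$, and $F$ in $L^2(Q)$. The flux $uF$ is then only known to be integrable, so nonlinear functions of $\rho$ are not admissible test functions. In \cite{FG} this is overcome in two stages. Renormalized kinetic solutions are shown to be unique by doubling the space and velocity variables. Weak solutions are then shown to be kinetic solutions by four commutator lemmas, two for concave $\Ph$ and two for convex $\Ph$.

Our starting point is that a test function $\phi$ enters the flux term of \eqref{cont} only through $u\nabla\phi$, paired with the fixed field $F\in L^2$. To remove a mollification it is therefore enough to \emph{bound} $u\nabla\phi$ in $L^2$ along the approximation, since weak convergence then identifies the limit. The bound follows from an elementary estimate, Lemma~\ref{lem_moll} below, which uses that a random variable deviates from its mean equally much on either side. It applies just as well to test functions built from two solutions. This gives a chain rule for the difference of two truncated solutions, and the contraction follows by Young's inequality.

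\begin{thm*}[Theorem~\ref{thm_unique}, Proposition~\ref{prop_exist}, Proposition~\ref{prop_stable} below]
Let $\Phi$ satisfy Assumption~\ref{as} below.
\begin{enumerate}[(1)]
\item Equation \eqref{skel} has exactly one weak solution for each $\rho_0\in\Ent_\Phi(\TT^d)$ and $g\in L^2(Q;\R^d)$. Any two weak solutions $\rho_1,\rho_2$ with a common control and initial data $\rho_{0,1},\rho_{0,2}$ satisfy
\[
\norm{\rho_1-\rho_2}_{L^\infty([0,T];L^1(\TT^d))}\leq\norm{\rho_{0,1}-\rho_{0,2}}_{L^1(\TT^d)}.
\]
\item Suppose that $\rho_{0,n},\rho_0\in\Ent_\Phi(\TT^d)$, that $\rho_{0,n}\rightharpoonup\rho_0$ weakly in $L^1(\TT^d)$, and that $g_n\rightharpoonup g$ weakly in $L^2(Q;\R^d)$. Then the solutions with data $(\rho_{0,n},g_n)$ converge strongly in $L^1(Q)$ to the solution with data $(\rho_0,g)$.
\end{enumerate}
\end{thm*}

This is the first theorem in the introduction of \cite{FG}, with the same notion of weak solution and under weaker hypotheses (see Remark~\ref{rem_as} below). As in that statement, part (2) requires no uniform bound on the entropy of the $\rho_{0,n}$.

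\subsection{Comments on the literature}\ \\

\textit{The skeleton equation} has, to our knowledge, been treated in this generality only through its kinetic form. The closest work after \cite{FG} is that of Fehrman, Gess, and Heydecker \cite{FGH}. They extend the two-stage argument to the whole space, and replace convexity or concavity by a ``defective concavity'' property that holds for nondegenerate zero range nonlinearities. The theory of \cite{FG} is also used by Gess and Heydecker \cite{GH} and, for Coulomb interactions, by Ji \cite{Ji}.

We use no result of these papers, but we borrow several ideas from \cite{FG}. These are the entropy estimate, the use of the bound $\Phi\leq c\xi\Phi'$ to remove a cutoff, the use of the H\"older continuity of $\Phi'$, and the construction of solutions by a fixed point and compactness. Switching off the control near $0$ and $\infty$ is a device from \cite[Section~8]{FG}, where it serves to approximate the rate function. Here it replaces the three-parameter regularization in the existence proof.

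\textit{Renormalization by mollification} is due to DiPerna and Lions \cite{DL}. For linear Fokker-Planck equations, which include \eqref{skel} when $\Phi(\xi)=\xi$, see Le Bris and Lions \cite{LL} and Porretta \cite{Por}. Strictly positive kernels are a familiar tool for continuity equations (see Ambrosio, Gigli, and Savar\'e \cite[Section~8.1]{AGS}).

\textit{The comparison of truncated solutions} is the usual route to uniqueness for renormalized solutions of parabolic equations. See Blanchard and Murat \cite{BM}, Carrillo and Wittbold \cite{CW}, and Di Nardo, Feo, and Guib\'e \cite{DFG}. The treatment of $\frac12$-H\"older coefficients by a smoothed absolute value goes back to Yamada and Watanabe \cite{YW}, and has a counterpart for quasilinear equations in Artola \cite{Art}. Logarithmic cutoffs are classical. Our contribution is Lemma~\ref{lem_moll} and Proposition~\ref{prop_chain}, which make these methods applicable to weak solutions of \eqref{skel}.

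\subsection{Overview}
Section~\ref{sec_skel} contains the definitions and the estimate for mollified densities. Section~\ref{sec_unique} proves the chain rule and the contraction. Section~\ref{sec_exist} derives existence and stability from a single compactness lemma. The outside results that we use are textbook ones: the Sobolev-Poincar\'e inequality, the theorems of Rellich, Schauder, and Dunford-Pettis, and the linear parabolic theory recalled in Section~\ref{sub_exist}.

The torus has unit volume. The constant $c\in(0,\infty)$ may change from line to line, and a subscript indicates an additional dependence. Statements of \cite{FG} are numbered as in its arXiv version.

\section{The skeleton equation}\label{sec_skel}

We fix the hypotheses and the notion of solution in Section~\ref{sub_weak}. The estimate on which the paper rests is proved in Section~\ref{sub_moll}.

\subsection{Weak solutions}\label{sub_weak}
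The following assumption is in force throughout.

\begin{assumption}\label{as}
The function $\Phi\in C([0,\infty))\cap C^1((0,\infty))$ satisfies $\Phi(0)=0$ and, for some $c_0\in(0,\infty)$,
\begin{enumerate}[(i)]
\item $\Phi'$ is positive and locally $\frac12$-H\"older continuous on $(0,\infty)$,
\item $\Phi(\xi)\leq c_0\xi\Phi'(\xi)$ for every $\xi>0$,
\item $\xi\leq c_0\Phi(\xi)$ for every $\xi\geq1$,
\item $\log\Phi$ is integrable on $(0,1)$.
\end{enumerate}
\end{assumption}

In particular, $\Psi_\Phi$ is continuous, convex, and bounded below on $[0,\infty)$.

\begin{remark}\label{rem_as}
The hypotheses of \cite{FG} imply Assumption~\ref{as}. Conditions (i) and (ii) are \cite[Assumption~3.1]{FG}, and (iv) is part of \cite[Assumption~5.1]{FG}. There are two alternatives in \cite[Assumption~4.1]{FG}. The first includes the bound $(\Ph/\Phi')^p\leq c(1+\xi)$ for some $p\geq2$, and the second includes the boundedness of $\Ph/\Phi'$ on $[1,\infty)$. In both cases $(\Ph)'(\xi)\geq c^{-1}\xi^{-\frac12}$ on $[1,\infty)$, and (iii) follows by integration because $\Phi(1)>0$.

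Examples are $\Phi(\xi)=\xi^m$ for $m\geq1$, and every $\Phi$ with $\Phi(0)=0$ whose derivative satisfies (i) and lies between two positive constants.
\end{remark}

The next definition is \cite[Definition~4.2]{FG}, stated for all integrable initial data.

\begin{definition}\label{def_weak}
Let $0\leq\rho_0\in L^1(\TT^d)$ and $g\in L^2(Q;\R^d)$. A nonnegative $\rho\in L^\infty([0,T];L^1(\TT^d))$ is a \emph{weak solution} of \eqref{skel} with data $(\rho_0,g)$ if $u=\Ph(\rho)\in L^2([0,T];H^1(\TT^d))$ and if, for every $t$ outside a null set and every $\psi\in C^\infty(\TT^d)$,
\begin{equation}\label{weak}
\int_{\TT^d}\rho(t)\psi=\int_{\TT^d}\rho_0\psi+\int_0^t\int_{\TT^d}uF\cdot\nabla\psi,\qquad F=g-2\nabla u.
\end{equation}
\end{definition}

For an indexed solution $\rho_i$ we write $u_i$ and $F_i$ accordingly. A weak solution need not be weakly differentiable, and we use $\nabla\rho$ as notation for the field equal to $2u\nabla u/\Phi'(\rho)$ on $\{\rho>0\}$ and to zero elsewhere. If $f\in C^1([0,\infty))$ and $f'$ has compact support in $(0,\infty)$, then $f(\rho)$ is a $C^1$ function of $u$ with bounded derivative. Hence $f(\rho)\in L^2([0,T];H^1(\TT^d))$ with $\nabla f(\rho)=f'(\rho)\nabla\rho$. Assumption~\ref{as}(ii) gives
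\begin{equation}\label{ugrad}
u\abs{\nabla\rho}\leq2c_0\,\rho\abs{\nabla u}.
\end{equation}

\subsection{Estimates for the mollified density}\label{sub_moll}
We first compare increments of $\rho$ with increments of $u$.

\begin{lem}\label{lem_incr}
Let $\alpha>0$. For all $\xi,\eta\geq0$ with $\xi\vee\eta\geq\alpha$,
\[
\abs{\xi-\eta}\leq c_\alpha\sqrt{\xi+\eta}\,\big|\Ph(\xi)-\Ph(\eta)\big|.
\]
\end{lem}

\begin{proof}
We may assume that $\xi\geq\eta$. By Assumption~\ref{as}(iii), $\Phi(s)/s$ is bounded away from zero on $[\frac\alpha2,\infty)$. On this interval Assumption~\ref{as}(ii) therefore gives $(\Ph)'(s)\geq\Ph(s)/(2c_0s)\geq c_\alpha^{-1}s^{-\frac12}$. Integrating over $[\frac{\xi+\eta}2,\xi]$ proves the claim.
\end{proof}

Let $\kappa$ be the probability density on $\R^d$ proportional to $\exp(-\sqrt{1+\abs z^2})$, and let $\kappa^\ve=\ve^{-d}\kappa(\cdot/\ve)$ for $\ve\in(0,1)$. This kernel is even, its periodization is smooth, and
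\begin{equation}\label{kernel}
\ve\abs{\nabla\kappa^\ve}\leq\kappa^\ve.
\end{equation}
We regard functions on $\TT^d$ as periodic functions on $\R^d$, and define
\[
\rho^\ve=\kappa^\ve*\rho\;\;\textrm{and}\;\;D_\ve u(x)=\frac1\ve\Big(\int_{\R^d}\abs{u(x-z)-u(x)}^2\kappa^\ve(z)\dd z\Big)^{\frac12}.
\]
Since $\norm{u(\cdot-z)-u}_{L^2(\TT^d)}\leq\abs z\norm{\nabla u}_{L^2(\TT^d)}$ and $\kappa$ has a finite second moment,
\begin{equation}\label{Dbound}
\norm{D_\ve u}_{L^2(\TT^d)}\leq c\norm{\nabla u}_{L^2(\TT^d)}.
\end{equation}

\begin{lem}\label{lem_moll}
Let $K\subseteq(0,\infty)$ be compact, let $0\leq\rho\in L^1(\TT^d)$, and suppose that $u=\Ph(\rho)\in L^2(\TT^d)$. Then, almost everywhere on $\{\rho^\ve\in K\}$,
\[
\abs{\nabla\rho^\ve}\leq c_K\min\big(\ve^{-1},D_\ve u\big)\;\;\textrm{and}\;\;\kappa^\ve*(u^2)\leq c_K\big(1+\ve^2(D_\ve u)^2\big),
\]
where $c_K$ depends only on $K$ and $\Phi$.
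\end{lem}

\begin{proof}
Fix $x$ with $r=\rho^\ve(x)\in K$. Let $z$ be a random vector with density $\kappa^\ve$, and let $X=\rho(x-z)$ and $U=u(x-z)$. Then $\E X=r$ and $\E\abs{U-u(x)}^2=\omega^2$, for $\omega=\ve D_\ve u(x)$. Since $\nabla\kappa^\ve$ has integral zero, \eqref{kernel} gives
\[
\ve\abs{\nabla\rho^\ve(x)}\leq\E\abs{X-r}\leq2r.
\]
Let $A$ be the event $\{X\leq r\}$ if $\rho(x)\geq r$, and the event $\{X\geq r\}$ otherwise. Because $X-r$ has mean zero, $A$ carries exactly half of $\E\abs{X-r}$. On $A$ the number $r$ lies between $X$ and $\rho(x)$, so that $|U-\Ph(r)|\leq\abs{U-u(x)}$. Lemma~\ref{lem_incr} with $\alpha=\min K$ and the Cauchy-Schwarz inequality now give
\[
\E\abs{X-r}=2\,\E\big[\abs{X-r}\mathbf 1_A\big]\leq c_K\,\E\big[\sqrt{X+r}\,\abs{U-u(x)}\big]\leq c_K\sqrt{2r}\,\omega.
\]
This proves the first estimate.

By Markov's inequality, $U\leq\Ph(2r)$ with probability at least $\frac12$. Hence $u(x)\leq\Ph(2r)+\sqrt2\,\omega$, and the second estimate follows from $(\E U^2)^{\frac12}\leq u(x)+\omega$.
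\end{proof}

\section{Uniqueness of weak solutions}\label{sec_unique}

We prove a chain rule for a pair of weak solutions in Proposition~\ref{prop_chain}, and deduce the contraction in Theorem~\ref{thm_unique}. Neither result uses the entropy of the initial data.

\begin{prop}\label{prop_chain}
Let $\rho_1,\rho_2$ be weak solutions with initial data $\rho_{0,1},\rho_{0,2}$. Let $h\in C^2(\R)$, let $\zeta\in C_c^\infty((0,\infty))$, and let $Z(\xi)=\int_0^\xi\zeta$. Define
\[
w=Z(\rho_1)-Z(\rho_2),\qquad w_0=Z(\rho_{0,1})-Z(\rho_{0,2}),\qquad\phi_i=h'(w)\zeta(\rho_i).
\]
Then, for every $t$ at which both solutions satisfy \eqref{weak},
\begin{equation}\label{chain}
\int_{\TT^d}h(w(t))-\int_{\TT^d}h(w_0)=\int_0^t\int_{\TT^d}\big(u_1F_1\cdot\nabla\phi_1-u_2F_2\cdot\nabla\phi_2\big).
\end{equation}
\end{prop}

\begin{proof}
Define $w_\ve$ and $\phi_{i,\ve}$ as above, with $\rho_1^\ve,\rho_2^\ve$ in place of $\rho_1,\rho_2$. Testing \eqref{weak} with the periodized kernel shows that, after a modification at the exceptional times, $\rho_i^\ve$ is absolutely continuous in time, starts from $\rho_{0,i}^\ve$, and satisfies $\partial_t\rho_i^\ve=-\nabla\cdot(\kappa^\ve*(u_iF_i))$. By the ordinary chain rule, an integration by parts, and the evenness of $\kappa^\ve$,
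\begin{equation}\label{chain_eps}
\int_{\TT^d}h(w_\ve)\Big|_0^t=\int_0^t\int_{\TT^d}\big(F_1\cdot u_1(\kappa^\ve*\nabla\phi_{1,\ve})-F_2\cdot u_2(\kappa^\ve*\nabla\phi_{2,\ve})\big).
\end{equation}
The quantities $h(w)$ and $\phi_i$ are Lipschitz functions of $(\rho_1,\rho_2)$. So, as $\ve\to0$, the left side of \eqref{chain_eps} converges to that of \eqref{chain}, and $\kappa^\ve*\phi_{i,\ve}\to\phi_i$ in $L^1(Q)$. Since $F_i\in L^2$, it remains to prove that
\begin{equation}\label{weak_lim}
u_i(\kappa^\ve*\nabla\phi_{i,\ve})\rightharpoonup u_i\nabla\phi_i\;\;\textrm{weakly in}\;\;L^2(Q;\R^d).
\end{equation}

Let $K$ be the support of $\zeta$. We have
\[
\nabla\phi_{i,\ve}=h''(w_\ve)\zeta(\rho_i^\ve)\big(\zeta(\rho_1^\ve)\nabla\rho_1^\ve-\zeta(\rho_2^\ve)\nabla\rho_2^\ve\big)+h'(w_\ve)\zeta'(\rho_i^\ve)\nabla\rho_i^\ve,
\]
and $w_\ve$ is bounded uniformly in $\ve$. The first estimate of Lemma~\ref{lem_moll} therefore gives, with $c$ independent of $\ve$,
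\[
\abs{\nabla\phi_{i,\ve}}\leq c\,\mathbf 1_{\{\rho_i^\ve\in K\}}\min\big(\ve^{-1},D_\ve u_1+D_\ve u_2\big).
\]
Combining this with the second estimate of Lemma~\ref{lem_moll},
\[
\big(1+\kappa^\ve*(u_i^2)\big)\abs{\nabla\phi_{i,\ve}}^2\leq c\,(D_\ve u_1+D_\ve u_2)^2.
\]
Jensen's inequality, Fubini's theorem, and \eqref{Dbound} then show that
\[
\int_Q(1+u_i^2)\abs{\kappa^\ve*\nabla\phi_{i,\ve}}^2\leq\int_Q\big(1+\kappa^\ve*(u_i^2)\big)\abs{\nabla\phi_{i,\ve}}^2\leq c\int_Q\big(\abs{\nabla u_1}^2+\abs{\nabla u_2}^2\big).
\]
Thus $\kappa^\ve*\nabla\phi_{i,\ve}$ is bounded in the Hilbert space $L^2(Q,(1+u_i^2)\dd x\dd t;\R^d)$. It converges to $\nabla\phi_i$ in distributions, and hence weakly in this space. Multiplication by $u_i$ is a bounded map from this space to $L^2(Q;\R^d)$, which proves \eqref{weak_lim}.
\end{proof}

We now choose the cutoff. Fix $\chi\in C_c^\infty((-1,1))$ with $0\leq\chi\leq1$ and $\chi(0)=1$. For $n\in\N$ let $\zeta_n(\xi)=\chi(n^{-1}\log\xi)$ if $\xi>0$, let $\zeta_n(\xi)=0$ if $\xi\leq0$, and let $Z_n(\xi)=\int_0^\xi\zeta_n$. Then $\zeta_n$ is supported in the interior of $K_n=[e^{-n},e^n]$, the function $Z_n$ is $1$-Lipschitz, and for every $\xi\geq0$,
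\begin{equation}\label{logcut}
\abs{\xi\zeta_n'(\xi)}\leq\frac{\norm{\chi'}_{L^\infty}}n\;\;\textrm{and}\;\;\lim_{n\to\infty}Z_n(\xi)=\xi.
\end{equation}
With $\pi_n(\xi)=(\xi\vee e^{-n})\wedge e^n$, we define the truncated coefficients
\begin{equation}\label{coeff}
a_n(\xi)=\Phi'(\pi_n(\xi))\;\;\textrm{and}\;\;\sigma_n(\xi)=\zeta_n(\xi)\Ph(\pi_n(\xi)).
\end{equation}
On $\R$, the function $a_n$ is $\frac12$-H\"older continuous and lies between two positive constants, while $\sigma_n$ is $C^1$ with compact support.

\begin{lem}\label{lem_holder}
For every $n\in\N$ and $\xi,\eta\geq0$,
\[
\abs{\sigma_n(\xi)-\sigma_n(\eta)}^2+\zeta_n(\eta)^2\abs{a_n(\xi)-a_n(\eta)}^2\leq c_n\abs{Z_n(\xi)-Z_n(\eta)}.
\]
\end{lem}

\begin{proof}
Let $I$ be the closed interval with endpoints $\xi$ and $\eta$, and let $\tau=\int_I\zeta_n=\abs{Z_n(\xi)-Z_n(\eta)}$. The derivatives of $\sigma_n^2$ and $\zeta_n^2$ are bounded in absolute value by $c_n\zeta_n$, so both functions oscillate by at most $c_n\tau$ on $I$. Since $\sigma_n\geq0$, the first term is at most $\abs{\sigma_n(\xi)^2-\sigma_n(\eta)^2}\leq c_n\tau$.

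For the second term let $m=\min_I\zeta_n\leq1$. Then $\zeta_n(\eta)^2\leq m^2+c_n\tau$ and $m\abs{\xi-\eta}\leq\tau$. The claim follows because $\abs{a_n(\xi)-a_n(\eta)}^2\leq c_n\min(1,\abs{\xi-\eta})$.
\end{proof}

\begin{thm}\label{thm_unique}
Let $\rho_1,\rho_2$ be weak solutions with data $(\rho_{0,1},g)$ and $(\rho_{0,2},g)$. Then,
\[
\norm{\rho_1-\rho_2}_{L^\infty([0,T];L^1(\TT^d))}\leq\norm{\rho_{0,1}-\rho_{0,2}}_{L^1(\TT^d)}.
\]
\end{thm}

\begin{proof}
Fix a time $t$ at which both solutions satisfy \eqref{weak}. We apply Proposition~\ref{prop_chain} with $\zeta=\zeta_n$ and with $h_\delta(s)=\sqrt{s^2+\delta^2}$, for $\delta>0$. This function satisfies
\begin{equation}\label{hdelta}
\abs{h_\delta'}\leq1,\qquad h_\delta''\geq0,\qquad\abs sh_\delta''(s)\leq1,\qquad\lim_{\delta\to0}\abs sh_\delta''(s)=0\;\;\textrm{for every}\;\;s\in\R.
\end{equation}
The integrand on the right side of \eqref{chain} equals $h_\delta''(w)\nabla w\cdot V+h_\delta'(w)(E_1-E_2)$, where
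\[
V=\zeta_n(\rho_1)u_1F_1-\zeta_n(\rho_2)u_2F_2\;\;\textrm{and}\;\;E_i=\zeta_n'(\rho_i)\,u_i\nabla\rho_i\cdot F_i.
\]

\textbf{The flux term.} Since $\zeta_n(\rho_i)u_iF_i=\sigma_n(\rho_i)g-a_n(\rho_i)\nabla Z_n(\rho_i)$, we have $V=-a_n(\rho_1)\nabla w+R$ for
\[
R=\big(\sigma_n(\rho_1)-\sigma_n(\rho_2)\big)g-\big(a_n(\rho_1)-a_n(\rho_2)\big)\zeta_n(\rho_2)\nabla\rho_2.
\]
On $\{\rho_2\in K_n\}$ we have $\abs{\nabla\rho_2}\leq c_n\abs{\nabla u_2}$. Young's inequality and Lemma~\ref{lem_holder} therefore give
\[
\nabla w\cdot V\leq\frac{\abs R^2}{4a_n(\rho_1)}\leq c_n\abs w\big(\abs g^2+\abs{\nabla u_2}^2\big).
\]

\textbf{The cutoff terms.} By \eqref{ugrad} and \eqref{logcut}, we have $\abs{E_i}\leq\frac cn\abs{\nabla u_i}\abs{F_i}$ with $c$ independent of $n$.

\textbf{Passing to the limit.} Inserting both bounds in \eqref{chain},
\[
\int_{\TT^d}h_\delta(w(t))\leq\int_{\TT^d}h_\delta(w_0)+c_n\int_Q\abs wh_\delta''(w)\big(\abs g^2+\abs{\nabla u_2}^2\big)+\frac cn\sum_{i=1}^2\int_Q\abs{\nabla u_i}\abs{F_i}.
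\]
For fixed $n$, the middle term vanishes as $\delta\to0$ by \eqref{hdelta} and dominated convergence. Since $Z_n$ is $1$-Lipschitz, we obtain
\[
\int_{\TT^d}\abs{Z_n(\rho_1(t))-Z_n(\rho_2(t))}\leq\int_{\TT^d}\abs{\rho_{0,1}-\rho_{0,2}}+\frac cn\sum_{i=1}^2\norm{\nabla u_i}_{L^2(Q)}\norm{F_i}_{L^2(Q)}.
\]
The theorem follows on letting $n\to\infty$, by \eqref{logcut} and Fatou's lemma.
\end{proof}

\section{Existence of weak solutions}\label{sec_exist}

Section~\ref{sub_compact} shows that weak solutions with bounded entropy dissipation are compact. We apply this to approximate solutions in Section~\ref{sub_exist}, and to solutions with weakly convergent data in Section~\ref{sub_stable}.

\subsection{Compactness}\label{sub_compact}

\begin{lem}\label{lem_compact}
Let $\rho_n$ be weak solutions with data $(\rho_{0,n},g_n)$. Suppose that $\rho_{0,n}\rightharpoonup\rho_0$ weakly in $L^1(\TT^d)$, that $g_n\rightharpoonup g$ weakly in $L^2(Q;\R^d)$, and that $\sup_n\norm{\nabla u_n}_{L^2(Q)}<\infty$. Then there is a weak solution $\rho$ with data $(\rho_0,g)$ such that, along a subsequence, $\rho_n\to\rho$ in $L^1(Q)$ and almost everywhere, and $\nabla u_n\rightharpoonup\nabla u$ weakly in $L^2(Q;\R^d)$.
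\end{lem}

\begin{proof}
Taking $\psi=1$ in \eqref{weak} shows that mass is conserved, so the masses of the $\rho_n(t)$ are bounded by some $M\in(0,\infty)$.

\textbf{Large values.} For $k\geq2M$, the function $f=(u_n(t)-\Ph(k))_+$ vanishes outside a set of measure at most $M/k\leq\frac12$. The Sobolev-Poincar\'e inequality thus gives $\norm f_{L^q(\TT^d)}\leq c\norm{\nabla f}_{L^2(\TT^d)}$ for some $q=q(d)>2$. By H\"older's inequality and an integration in time,
\begin{equation}\label{tail}
\big\|(u_n-\Ph(k))_+\big\|_{L^2(Q)}\leq c\,(M/k)^{\frac12-\frac1q}\norm{\nabla u_n}_{L^2(Q)}.
\end{equation}
Hence the $u_n^2$ are uniformly integrable on $Q$, and the fluxes $u_nF_n$ are bounded in $L^1(Q;\R^d)$.

\textbf{Strong convergence.} Fix $\ve$. The mass bound and the equation $\partial_t\rho_n^\ve=-\nabla\cdot(\kappa^\ve*(u_nF_n))$ show that $\{\rho_n^\ve\}_n$ is bounded in $W^{1,1}(Q)$. By Rellich's theorem it is relatively compact in $L^1(Q)$. For every $\alpha>0$, Lemma~\ref{lem_incr} and the Cauchy-Schwarz inequality give
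\[
\abs{\rho_n-\rho_n^\ve}\leq\alpha+c_\alpha\sqrt{\rho_n+\rho_n^\ve}\;\ve D_\ve u_n,
\]
and so, by \eqref{Dbound},
\[
\norm{\rho_n-\rho_n^\ve}_{L^1(Q)}\leq\alpha T+c_\alpha\ve\sqrt{MT}\norm{\nabla u_n}_{L^2(Q)}.
\]
Choosing first $\alpha$ and then $\ve$ makes the right side arbitrarily small, uniformly in $n$. Therefore $\{\rho_n\}_n$ is totally bounded in $L^1(Q)$.

\textbf{The limit equation.} Along a subsequence, $\rho_n\to\rho$ in $L^1(Q)$, almost everywhere, and in $L^1(\TT^d)$ at almost every time. In particular $0\leq\rho\in L^\infty([0,T];L^1(\TT^d))$. Uniform integrability gives $u_n\to u=\Ph(\rho)$ strongly in $L^2(Q)$, and hence $\nabla u_n\rightharpoonup\nabla u$ weakly in $L^2$. Thus $u_nF_n\rightharpoonup u(g-2\nabla u)$ weakly in $L^1$, and \eqref{weak} passes to the limit.
\end{proof}

\subsection{Existence of solutions}\label{sub_exist}
Let $W=L^2([0,T];H^1(\TT^d))\cap H^1([0,T];H^{-1}(\TT^d))$. We recall three standard facts (see, for example, \cite{Lions,Simon}).
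\begin{enumerate}[(a)]
\item The space $W$ embeds continuously in $C([0,T];L^2(\TT^d))$ and compactly in $L^2(Q)$.
\item Let $a\colon Q\to[\lambda,\Lambda]\subseteq(0,\infty)$ be measurable, let $G\in L^2(Q;\R^d)$, and let $v_0\in L^2(\TT^d)$. Then $\partial_tv=\nabla\cdot(a\nabla v-G)$ has a unique solution $v\in W$ with $v(0)=v_0$, and $\norm v_W\leq c_{\lambda,\Lambda}(\norm{v_0}_{L^2}+\norm G_{L^2})$.
\item If $v\in W$ and $S\in C^1(\R)$ has a Lipschitz derivative, then $\int_{\TT^d}S(v)\big|_0^t=\int_0^t\langle\partial_tv,S'(v)\rangle$. This follows from the density of smooth functions in $W$.
\end{enumerate}

\begin{prop}\label{prop_exist}
For every $\rho_0\in\Ent_\Phi(\TT^d)$ and $g\in L^2(Q;\R^d)$ there is a weak solution $\rho$ with data $(\rho_0,g)$. For almost every $t$ it satisfies
\begin{equation}\label{entropy}
\int_{\TT^d}\Psi_\Phi(\rho(t))+2\int_0^t\int_{\TT^d}\abs{\nabla u}^2\leq\int_{\TT^d}\Psi_\Phi(\rho_0)+\frac12\int_Q\abs g^2.
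\end{equation}
\end{prop}

\begin{proof}
\textbf{The approximation.} With the coefficients \eqref{coeff}, we first find $\rho_n\in W$ such that
\begin{equation}\label{approx}
\partial_t\rho_n=\nabla\cdot\big(a_n(\rho_n)\nabla\rho_n-\sigma_n(\rho_n)g\big)\;\;\textrm{with}\;\;\rho_n(0)=\pi_n(\rho_0).
\end{equation}
For $v\in L^2(Q)$, let $\Gamma(v)$ be the solution given by (b) for $a=a_n(v)$, $G=\sigma_n(v)g$, and initial datum $\pi_n(\rho_0)$. The range of $\Gamma$ is bounded in $W$, and so relatively compact in $L^2(Q)$. If $v_j\to v$ in $L^2(Q)$, then $a_n(v_j)\to a_n(v)$ and $\sigma_n(v_j)\to\sigma_n(v)$ boundedly and in measure. Every weak limit point of $\Gamma(v_j)$ in $W$ then solves the linear problem that defines $\Gamma(v)$. Hence $\Gamma$ is continuous on $L^2(Q)$, and Schauder's theorem provides a fixed point $\rho_n$.

Apply (c) with $S(\xi)=\frac12\abs{\xi-\pi_n(\xi)}^2$. Since $\sigma_n$ vanishes outside $K_n$,
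\[
\int_{\TT^d}S(\rho_n(t))=-\int_0^t\int_{\TT^d}\mathbf 1_{\{\rho_n\notin K_n\}}a_n(\rho_n)\abs{\nabla\rho_n}^2\leq0.
\]
So $\rho_n$ takes values in $K_n$. Equation \eqref{approx} then says that $\rho_n$ is a weak solution of \eqref{skel} itself, with initial datum $\pi_n(\rho_0)$ and control $g_n=\zeta_n(\rho_n)g$. Note that $\abs{g_n}\leq\abs g$.

\textbf{The entropy estimate.} Apply (c) with the function $S$ that equals $\Psi_\Phi$ on $K_n$ and has $S'=\log\Phi(\pi_n(\cdot))$. Since $\nabla S'(\rho_n)=2\nabla u_n/u_n$,
\begin{equation}\label{entropy_n}
\int_{\TT^d}\Psi_\Phi(\rho_n)\Big|_0^t=\int_0^t\int_{\TT^d}2\nabla u_n\cdot(g_n-2\nabla u_n)\leq\frac12\int_Q\abs g^2-2\int_0^t\int_{\TT^d}\abs{\nabla u_n}^2.
\end{equation}
The value $\pi_n(\rho_0)$ lies between $\rho_0$ and $1$, so by convexity $\inf\Psi_\Phi\leq\Psi_\Phi(\pi_n(\rho_0))\leq\Psi_\Phi(\rho_0)\vee\Psi_\Phi(1)$. Dominated convergence gives $\pi_n(\rho_0)\to\rho_0$ and $\Psi_\Phi(\pi_n(\rho_0))\to\Psi_\Phi(\rho_0)$ in $L^1(\TT^d)$. As $\Psi_\Phi$ is bounded below, \eqref{entropy_n} bounds $\nabla u_n$ in $L^2(Q;\R^d)$.

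\textbf{Passing to the limit.} Along a subsequence $g_n\rightharpoonup\tilde g$ in $L^2$ and, by Lemma~\ref{lem_compact}, $\rho_n$ converges almost everywhere to a weak solution $\rho$ with data $(\rho_0,\tilde g)$. Almost everywhere on $\{\rho>0\}$ we have $\zeta_n(\rho_n)=\chi(n^{-1}\log\rho_n)\to1$, so $\tilde g=g$ on this set. Hence $u\tilde g=ug$, and $\rho$ is a weak solution with data $(\rho_0,g)$. Estimate \eqref{entropy} follows from \eqref{entropy_n} by Fatou's lemma and weak lower semicontinuity.
\end{proof}

\subsection{Weak-strong continuity}\label{sub_stable}
For $\rho_0\in\Ent_\Phi(\TT^d)$ and $g\in L^2(Q;\R^d)$, we write $\rho[\rho_0,g]$ for the weak solution with these data. It exists by Proposition~\ref{prop_exist} and is unique by Theorem~\ref{thm_unique}.

\begin{prop}\label{prop_stable}
Let $\rho_{0,n},\rho_0\in\Ent_\Phi(\TT^d)$ satisfy $\rho_{0,n}\rightharpoonup\rho_0$ weakly in $L^1(\TT^d)$, and let $g_n\rightharpoonup g$ weakly in $L^2(Q;\R^d)$. Then,
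\[
\rho[\rho_{0,n},g_n]\to\rho[\rho_0,g]\;\;\textrm{strongly in}\;\;L^1(Q).
\]
\end{prop}

\begin{proof}
Suppose first that the $\rho_{0,n}$ are uniformly bounded. Then \eqref{entropy} bounds $\nabla u_n$ in $L^2$. By Lemma~\ref{lem_compact}, every subsequence has a further subsequence that converges in $L^1(Q)$ to a weak solution with data $(\rho_0,g)$. By uniqueness the whole sequence converges to $\rho[\rho_0,g]$.

In general, the Dunford-Pettis theorem shows that the $\rho_{0,n}$ are uniformly integrable, that is,
\[
\gamma_k=\sup_n\norm{(\rho_{0,n}-k)_+}_{L^1(\TT^d)}\to0\;\;\textrm{as}\;\;k\to\infty.
\]
Let $L=\limsup_n\norm{\rho[\rho_{0,n},g_n]-\rho[\rho_0,g]}_{L^1(Q)}$ and fix $k\in\N$. Choose a subsequence along which these norms tend to $L$ and $\rho_{0,n}\wedge k$ converges weakly-$*$ in $L^\infty(\TT^d)$ to some $\theta$. Then $0\leq\theta\leq k$, and $\norm{\rho_0-\theta}_{L^1(\TT^d)}\leq\gamma_k$ by weak lower semicontinuity. Two applications of Theorem~\ref{thm_unique} give
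\[
\norm{\rho[\rho_{0,n},g_n]-\rho[\rho_0,g]}_{L^1(Q)}\leq2T\gamma_k+\norm{\rho[\rho_{0,n}\wedge k,g_n]-\rho[\theta,g]}_{L^1(Q)}.
\]
The last term tends to zero along the subsequence by the first case. Hence $L\leq2T\gamma_k$ for every $k$, and $L=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, Basel, 2005.

\bibitem{Art} M.~Artola. Sur une classe de probl\`emes paraboliques quasi-lin\'eaires. \emph{Boll. Un. Mat. Ital. B (6)}, 5:51--70, 1986.

\bibitem{BM} D.~Blanchard and F.~Murat. Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 127:1137--1152, 1997.

\bibitem{CW} J.~Carrillo and P.~Wittbold. Uniqueness of renormalized solutions of degenerate elliptic-parabolic problems. \emph{J. Differential Equations}, 156:93--121, 1999.

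\bibitem{DFG} R.~Di~Nardo, F.~Feo, and O.~Guib\'e. Uniqueness of renormalized solutions to nonlinear parabolic problems with lower order terms. arXiv:1111.5824.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98:511--547, 1989.

\bibitem{FG} B.~Fehrman and B.~Gess. Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift. \emph{Invent. Math.}, 234:573--636, 2023. arXiv:1910.11860.

\bibitem{FGH} B.~Fehrman, B.~Gess, and D.~Heydecker. Matching large deviation bounds of the zero-range process in the whole space. arXiv:2507.23452.

\bibitem{GH} B.~Gess and D.~Heydecker. The porous medium equation: large deviations and gradient flow with degenerate and unbounded diffusion. arXiv:2303.11289.

\bibitem{Ji} X.~Ji. Large deviations for the two-dimensional Dean--Kawasaki equation with Coulomb interactions. arXiv:2609.23730.

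\bibitem{LL} C.~Le~Bris and P.-L. Lions. Existence and uniqueness of solutions to Fokker-Planck type equations with irregular coefficients. \emph{Comm. Partial Differential Equations}, 33:1272--1317, 2008.

\bibitem{Lions} J.-L. Lions and E.~Magenes. \emph{Non-homogeneous boundary value problems and applications, Vol.~I}. Springer, Berlin, 1972.

\bibitem{Por} A.~Porretta. Weak solutions to Fokker-Planck equations and mean field games. \emph{Arch. Ration. Mech. Anal.}, 216:1--62, 2015.

\bibitem{Simon} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl. (4)}, 146:65--96, 1987.

\bibitem{YW} T.~Yamada and S.~Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.}, 11:155--167, 1971.

\end{thebibliography}

\end{document}
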